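\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}

\newtheorem{dfe}{Definition}[section]
\newtheorem{thm}[dfe]{Theorem}
\newtheorem{prop}[dfe]{Proposition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}

\title{A short proof of the bivariate $Q$-polynomial property for nonbinary
Johnson schemes and association schemes obtained from attenuated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonbinary Johnson schemes and association schemes obtained from attenuated
spaces are basic examples in the theory of higher rank $P$- and $Q$-polynomial
association schemes. Bannai-Kurihara-Zhao-Zhu proved that both families are
bivariate $Q$-polynomial by determining their Krein numbers from the second
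eigenmatrices. In this paper we give a short proof of both theorems, for the
same range of parameters, which needs no formula for eigenvalues, no orthogonal
polynomials and no Krein numbers. An elementary criterion reduces the problem to
finding, for each index, one function whose sums over certain sets of vertices
vanish. For the first family this function is a sign on a cube, and for the
second it is an additive character of a space of matrices.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

By Leonard's theorem~\cite{Leonard1982}, the eigenmatrices of $P$- and
$Q$-polynomial association schemes are governed by orthogonal polynomials in one
variable. A theory in two variables was begun by
Bernard-Cramp\'{e}-Poulain d'Andecy-Vinet-Zaimi~\cite{bi}, and
Bannai-Kurihara-Zhao-Zhu~\cite{BKZZ} gave a definition for any number of
variables and any monomial order. In the examples, the $P$-polynomial property
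can usually be checked by counting, while the $Q$-polynomial property has
required much more calculation.

Cramp\'{e}-Vinet-Zaimi-Zhang~\cite{biQ} found a bivariate $Q$-polynomial
structure, in the sense of \cite{bi}, on the nonbinary Johnson scheme $J_r(n,k)$
with $n\ge 2k-1$. Working with the definition of \cite{BKZZ},
Bannai-Kurihara-Zhao-Zhu~\cite{BKZZ2} removed this restriction and also settled
the case of attenuated spaces. They evaluate Krein numbers by means of the
eigenmatrices found by Tarnanen-Aaltonen-Goethals~\cite{TAG1985} and
Kurihara~\cite{Kurihara2013}, together with identities for Hahn and $q$-Hahn
polynomials. Bernard-Cramp\'{e}-Vinet-Zaimi-Zhang~\cite{BCVZZ} gave a second
proof for attenuated spaces through difference and contiguity relations.
Recently Kurihara~\cite{Kurihara2026} treated generalized Johnson schemes, which
include $J_r(n,k)$, and Zhu~\cite{Zhu2026} treated the interior shells of the
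Grassmann scheme. All of these proofs pass through explicit eigenmatrices and
properties of the special functions that occur in them.

Our aim is to prove the two main theorems of \cite{BKZZ2} directly from the
definitions of the schemes.

\begin{thm}
\label{thm:main1}
Let $r\ge 3$ and $1\le k<n$. With respect to the graded lexicographic order,
$J_r(n,k)$ is bivariate $Q$-polynomial on the domain
\[
\{(i,j)\in\N^2\mid i+j\le k,\ j\le n-k\}.
\]
\end{thm}

\begin{thm}
\label{thm:main2}
Let $q$ be a prime power, $l\ge 1$ and $1\le m<n$. With respect to the graded
lexicographic order, the association scheme on the $m$-dimensional subspaces of
$\F_q^{n+l}$ that meet a fixed $l$-dimensional subspace trivially is bivariate
$Q$-polynomial on the domain
\[
\{(i,j)\in\N^2\mid i+j\le m,\ i\le l,\ j\le n-m\}.
\]
\end{thm}

The inequalities on the parameters only ensure that the domain contains $(1,0)$
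and $(0,1)$, as the definition requires. The boundary cases are the classical
univariate schemes; see Remark~\ref{rem:boundary}.

In both schemes a vertex carries two sets, and the relation between two vertices
is given by two intersection sizes. We regard these sizes as the entries of
matrices $Y_1$ and $Y_2$. For each point $\beta$ of the domain we write down a
vector that is annihilated by the Hadamard monomials in $Y_1,Y_2$ of multidegree
less than $\beta$, but not by the monomial of multidegree $\beta$. This singles
out a different primitive idempotent for each $\beta$. By counting, there are no
others, and the $Q$-polynomial property follows by solving a triangular system.

Several ingredients have a long history. Gram matrices that are triangular with
respect to the primitive idempotents are central to Delsarte's work on regular
semilattices~\cite{Delsarte1976}. Triangular families of matrices were used for
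the present two schemes in \cite{TAG1985,Kurihara2013}, where their products are
computed in order to find the eigenvalues; this is the earlier work closest to
our method. Filtration by Hadamard powers is the viewpoint of Godsil's polynomial
spaces~\cite{Godsil1993}. The signed cube in Section~\ref{sec:proofThm1} is a
variant of the null designs of Graver-Jurkat~\cite{GJ1973}. Additive characters
of matrix groups, which we use in Section~\ref{sec:proofThm2}, appear in
Delsarte~\cite{Delsarte1978} for bilinear forms, and in James~\cite{James1984} and
Srinivasan~\cite{Srinivasan2014} for subspaces. What we add is the observation
that one such vector for each index, with a count of the relations, already
gives the bivariate $Q$-polynomial property. Beyond standard facts on
Bose-Mesner algebras, the only result we quote is that the two families are
symmetric association schemes.

The paper is arranged as follows. Section~\ref{sec:2} contains the definitions
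and the criterion. Section~\ref{sec:nonbinary} describes nonbinary Johnson
schemes, and Theorem~\ref{thm:main1} is proved in Section~\ref{sec:proofThm1}.
Sections~\ref{sec:attenuated} and~\ref{sec:proofThm2} do the same for attenuated
spaces and Theorem~\ref{thm:main2}. Section~\ref{sec:remarks} comments on the
scope of the argument.

\section{Bivariate $Q$-polynomial association schemes}
\label{sec:2}

\subsection{Association schemes}
\label{sec:AS}

Let $\mathfrak{X}$ be a symmetric association scheme on a finite set $X$. Its
\emph{Bose-Mesner algebra} $\mathfrak{A}$ consists of the complex matrices
indexed by $X\times X$ that are constant on each relation. It is closed under the
entrywise (Hadamard) product $\circ$. Under the ordinary product it is a
commutative algebra, and its \emph{primitive idempotents} form a basis. They are
mutually orthogonal, their sum is the identity matrix, and there are as many of
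them as there are relations. For these facts see Bannai-Ito~\cite{BI1984}.

For $M_1,M_2\in\mathfrak{A}$ and $\alpha=(a,b)\in\N^2$, where
$\N=\{0,1,2,\ldots\}$, we write
\[
\bm{M}^{\alpha}=M_1^{\circ a}\circ M_2^{\circ b}\in\mathfrak{A}.
\]
In particular, $\bm{M}^{(0,0)}$ is the all-one matrix. Polynomials in matrices
are always evaluated with the Hadamard product.

\subsection{Bivariate polynomial association schemes}
\label{sec:Def}

Put $\epsilon_1=(1,0)$ and $\epsilon_2=(0,1)$. We give $\N^2$ the \emph{graded
lexicographic order}: $(a,b)<(i,j)$ if $a+b<i+j$, or if $a+b=i+j$ and $a<i$. The
\emph{multidegree} of a nonzero polynomial in two variables is the largest
exponent that occurs in it. Multidegrees add when polynomials are multiplied. A
set $\cD\subset\N^2$ is \emph{downward closed} if it contains $(a,b)\in\N^2$
whenever it contains some $(i,j)$ with $a\le i$ and $b\le j$.

\begin{dfe}[\cite{BKZZ}]
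\label{df:Qpoly}
Let $\cD\subset\N^2$ be downward closed with $\epsilon_1,\epsilon_2\in\cD$. The
scheme $\mathfrak{X}$ is \emph{bivariate $Q$-polynomial} on $\cD$ with respect to
$\le$ if its primitive idempotents can be labeled $\{E_\alpha\}_{\alpha\in\cD}$
so that the following hold for all $\alpha\in\cD$, where
$Z_1=|X|E_{\epsilon_1}$ and $Z_2=|X|E_{\epsilon_2}$:
\begin{enumerate}[label=$(\roman*)$]
\item $|X|E_\alpha$ is a linear combination of
$\{\bm{Z}^\beta\mid\beta\in\cD,\ \beta\le\alpha\}$ in which $\bm{Z}^\alpha$ has a
nonzero coefficient;
\item for $s=1,2$, the matrix $\bm{Z}^{\alpha+\epsilon_s}$ is a linear
combination of $\{\bm{Z}^\beta\mid\beta\in\cD,\ \beta\le\alpha+\epsilon_s\}$.
\end{enumerate}
\end{dfe}

\subsection{A criterion}
\label{sec:criterion}

Let $\Omega_1,\Omega_2$ be finite sets, and suppose that subsets
$S_1(x)\subset\Omega_1$ and $S_2(x)\subset\Omega_2$ are attached to each $x\in X$.
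Define matrices $Y_1,Y_2$ by
\[
(Y_1)_{xy}=|S_1(x)\cap S_1(y)|,\qquad (Y_2)_{xy}=|S_2(x)\cap S_2(y)|.
\]
A \emph{tuple of type} $(a,b)$ is an element
$\tau=(u_1,\ldots,u_a;v_1,\ldots,v_b)$ of $\Omega_1^a\times\Omega_2^b$. For such a
tuple and a function $f\colon X\to\C$, put
\[
X_\tau=\{x\in X\mid u_1,\ldots,u_a\in S_1(x),\ v_1,\ldots,v_b\in S_2(x)\},
\qquad
f(X_\tau)=\sum_{x\in X_\tau}f(x).
\]

\begin{dfe}
\label{df:test}
A function $f\colon X\to\C$ is a \emph{test function} for $(i,j)\in\N^2$ if
\begin{enumerate}[label=$(\mathrm{T}\arabic*)$]
\item\label{T1} $f(X_\tau)=0$ whenever $\tau$ has type $(a,b)$ with $a<i$ or
$a+b<i+j$;
\item\label{T2} $f(X_\tau)\neq0$ for some $\tau$ of type $(i,j)$.
\end{enumerate}
\end{dfe}

\begin{prop}
\label{prop:criterion}
Let $\cD\subset\N^2$ be finite and downward closed with
$\epsilon_1,\epsilon_2\in\cD$. Suppose that $\mathfrak{X}$ has at most $|\cD|$
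relations, that $Y_1,Y_2\in\mathfrak{A}$, and that each $\beta\in\cD$ has a test
function $f_\beta$. Then $\mathfrak{X}$ is bivariate $Q$-polynomial on $\cD$ with
respect to the graded lexicographic order.
\end{prop}

\begin{proof}
\emph{Step 1.}
The $(x,y)$ entry of $\bm{Y}^\alpha$ counts the tuples $\tau$ of type $\alpha$
with $x,y\in X_\tau$. Hence, for any $f\colon X\to\C$ viewed as a column vector,
\[
\bm{Y}^\alpha f=\sum_\tau f(X_\tau)\,\bm{1}_{X_\tau},
\qquad
\overline{f}^{\,T}\bm{Y}^\alpha f=\sum_\tau|f(X_\tau)|^2,
\]
where $\tau$ runs over the tuples of type $\alpha$ and $\bm{1}_{X_\tau}$ is the
characteristic vector of $X_\tau$. If $(a,b)<(i,j)$, then $a<i$ or $a+b<i+j$. So
\ref{T1} and \ref{T2} give, for each $\beta\in\cD$,
\begin{equation}
\label{eq:kill}
\bm{Y}^\alpha f_\beta=0\quad(\alpha\in\N^2,\ \alpha<\beta),
\qquad
\bm{Y}^\beta f_\beta\neq0.
\end{equation}

\emph{Step 2.}
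The primitive idempotents sum to the identity, so for each $\beta\in\cD$ we can
choose one of them, $E_\beta$, with $E_\beta\bm{Y}^\beta f_\beta\neq0$. Define
scalars $\theta_\beta(\alpha)$ by
$E_\beta\bm{Y}^\alpha=\theta_\beta(\alpha)E_\beta$. Then
\[
E_\beta\bm{Y}^\alpha f_\beta=\theta_\beta(\alpha)E_\beta f_\beta .
\]
Taking $\alpha=\beta$ shows that $\theta_\beta(\beta)\neq0$ and
$E_\beta f_\beta\neq0$. By \eqref{eq:kill}, it follows that
$\theta_\beta(\alpha)=0$ for all $\alpha<\beta$. Thus $\beta$ is the least
$\alpha$ with $E_\beta\bm{Y}^\alpha\neq0$, and so the $E_\beta$ are distinct.
There are at most $|\cD|$ primitive idempotents, so we have found all of them.
Therefore, for every $\alpha\in\N^2$,
\begin{equation}
\label{eq:triY}
\bm{Y}^\alpha=\sum_{\beta\in\cD,\ \beta\le\alpha}\theta_\beta(\alpha)E_\beta,
\qquad\text{with $\theta_\alpha(\alpha)\neq0$ if $\alpha\in\cD$.}
\end{equation}

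\emph{Step 3.}
The equations \eqref{eq:triY} with $\alpha\in\cD$ form a triangular system with
nonzero diagonal. Solving it, we see that $Z_s=|X|E_{\epsilon_s}$ is a polynomial
in $Y_1,Y_2$ of multidegree $\epsilon_s$ for $s=1,2$. Hence $\bm{Z}^\alpha$ is a
nonzero multiple of $\bm{Y}^\alpha$ plus a linear combination of the
$\bm{Y}^\gamma$ with $\gamma\in\N^2$, $\gamma<\alpha$. Applying \eqref{eq:triY} to
each term gives scalars $\eta_\beta(\alpha)$ such that, for every $\alpha\in\N^2$,
\begin{equation}
\label{eq:triZ}
\bm{Z}^\alpha=\sum_{\beta\in\cD,\ \beta\le\alpha}\eta_\beta(\alpha)E_\beta,
\qquad\text{with $\eta_\alpha(\alpha)\neq0$ if $\alpha\in\cD$.}
\end{equation}
Solving the equations \eqref{eq:triZ} with $\alpha\in\cD$ for the $E_\alpha$
yields (i) of Definition~\ref{df:Qpoly}. Substituting these expressions into
\eqref{eq:triZ} for the exponent $\alpha+\epsilon_s$ yields (ii).
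\end{proof}

\section{Nonbinary Johnson schemes}
\label{sec:nonbinary}

Let $r\ge3$ and $1\le k<n$, and let $X$ be the set of words
$x\in\{0,1,\ldots,r-1\}^n$ with exactly $k$ nonzero letters. Take
$\Omega_1=\{1,\ldots,n\}\times\{1,\ldots,r-1\}$, $\Omega_2=\{1,\ldots,n\}$ and
\[
S_1(x)=\{(p,x_p)\mid x_p\neq0\},\qquad S_2(x)=\{p\mid x_p\neq0\}.
\]
A pair $(x,y)$ lies in the relation $R_{ij}$ if
\[
|S_1(x)\cap S_1(y)|=k-i-j,\qquad |S_2(x)\cap S_2(y)|=k-j.
\]
The nonempty relations form a symmetric association scheme
(see~\cite{TAG1985}), the \emph{nonbinary Johnson scheme} $J_r(n,k)$.

By definition $Y_1$ and $Y_2$ are constant on each relation, so they belong to
$\mathfrak{A}$. Two $k$-subsets of an $n$-set share at least $2k-n$ points, so
the label of a nonempty relation lies in
\[
\cD=\{(i,j)\in\N^2\mid i+j\le k,\ j\le n-k\}.
\]
Thus there are at most $|\cD|$ relations. The set $\cD$ is downward closed and
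contains $\epsilon_1$ and $\epsilon_2$.

\section{Proof of Theorem~\ref{thm:main1}}
\label{sec:proofThm1}

In view of Proposition~\ref{prop:criterion}, Theorem~\ref{thm:main1} is a
consequence of the next statement.

\begin{prop}
\label{prop:nonbinary}
For $J_r(n,k)$, every $(i,j)\in\cD$ has a test function.
\end{prop}

\begin{proof}
We define involutions $\sigma_1,\ldots,\sigma_{i+j}$ of $X$. For $s\le i$, let
$\sigma_s$ interchange the letters $1$ and $2$ in position $s$. For
$i<s\le i+j$, let $\sigma_s$ interchange the entries in positions $s$ and
$k+s-i$. Since $i+j\le k$ and $k+j\le n$, these involutions act on pairwise
disjoint sets of positions, and hence commute. Let $z$ be the word consisting of
$k$ ones followed by $n-k$ zeros. For $I\subset\{1,\ldots,i+j\}$, the words
$z_I=(\prod_{s\in I}\sigma_s)z$ are distinct. Put
\[
f(z_I)=(-1)^{|I|},
\]
and let $f$ vanish on all other words. Then $f(\sigma_sx)=-f(x)$ for all $x\in X$
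and all $s$.

Let $\tau=(u_1,\ldots,u_a;v_1,\ldots,v_b)$. Each entry of $\tau$ imposes a
condition on a single position of a word. If $a+b<i+j$, then some $\sigma_s$ acts
on none of these positions, so it preserves $X_\tau$. If $a<i$, then some
position $s\le i$ occurs in none of $u_1,\ldots,u_a$. This $\sigma_s$ leaves
$S_2(x)$ unchanged for every $x$, so it too preserves $X_\tau$. In both cases
$f(X_\tau)=-f(X_\tau)$, which proves \ref{T1}.

For $\tau=((1,1),\ldots,(i,1);\,i+1,\ldots,i+j)$, we have $z_I\in X_\tau$ if and
only if $I=\emptyset$. Hence $f(X_\tau)=1$, which proves \ref{T2}.
\end{proof}

\section{Association schemes obtained from attenuated spaces}
\label{sec:attenuated}

Let $l\ge1$ and $1\le m<n$. Choose coordinates so that the fixed
$l$-dimensional subspace of $\F_q^{n+l}=\F_q^n\times\F_q^l$ is
$W=\{0\}\times\F_q^l$. Let $X$ be the set of $m$-dimensional subspaces $V$ with
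$V\cap W=0$. We identify $(V+W)/W$ with the projection $\overline{V}$ of $V$ to
$\F_q^n$. A pair $(V,V')$ lies in the relation $R_{ij}$ if
\[
\dim(V\cap V')=m-i-j,\qquad \dim(\overline{V}\cap\overline{V'})=m-j.
\]
The nonempty relations form a symmetric association scheme by
Wang-Guo-Li~\cite{WGL2010}. (This relation is often labeled $(j,i)$. The choice
has no effect on the argument.)

Take $\Omega_1=\F_q^{n+l}$, $\Omega_2=\F_q^n$, $S_1(V)=V$ and
$S_2(V)=\overline{V}$. On $R_{ij}$ the entries of $Y_1$ and $Y_2$ are $q^{m-i-j}$
and $q^{m-j}$, so $Y_1,Y_2\in\mathfrak{A}$.

Let $(V,V')\in R_{ij}$. Since $\overline{V}$ and $\overline{V'}$ are
$m$-dimensional subspaces of $\F_q^n$, we have $0\le j\le n-m$. Also, $V$ and
$V'$ are the graphs of linear maps $\overline{V}\to\F_q^l$ and
$\overline{V'}\to\F_q^l$. The difference of these maps on
$\overline{V}\cap\overline{V'}$ has kernel isomorphic to $V\cap V'$, so it has
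rank $i$. Hence $0\le i\le l$, and $(i,j)$ lies in
\[
\cD=\{(i,j)\in\N^2\mid i+j\le m,\ i\le l,\ j\le n-m\}.
\]
Thus there are at most $|\cD|$ relations. Again $\cD$ is downward closed and
contains $\epsilon_1$ and $\epsilon_2$.

\section{Proof of Theorem~\ref{thm:main2}}
\label{sec:proofThm2}

As before, Proposition~\ref{prop:criterion} leaves only the test functions to be
found.

\begin{prop}
\label{prop:attenuated}
For the association scheme of Section~\ref{sec:attenuated}, every $(i,j)\in\cD$
has a test function.
\end{prop}

\begin{proof}
Write vectors as rows, and let $e_1,\ldots,e_m$ be the standard basis of
$\F_q^m$. The pairs $(A,B)$ of an $m\times(n-m)$ matrix and an $m\times l$ matrix
over $\F_q$ give distinct vertices
\[
V(A,B)=\{(\xi,\xi A,\xi B)\mid \xi\in\F_q^m\}\in X.
\]
Fix an additive character $\psi$ of $\F_q$ and an element $\lambda\in\F_q$ with
$\psi(\lambda)\neq1$. Put
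\[
f(V(A,B))=\chi(A,B):=\psi\Bigl(\sum_{s=1}^{i}B_{ss}+\sum_{t=1}^{j}A_{i+t,t}\Bigr),
\]
and let $f$ vanish on all other vertices. The matrix entries in this formula
exist because $(i,j)\in\cD$, and $\chi$ is a character of the additive group of
pairs $(A,B)$.

Let $\tau=(u_1,\ldots,u_a;v_1,\ldots,v_b)$, and let a prime denote the vector of
the first $m$ coordinates. Then $V(A,B)\in X_\tau$ if and only if
\[
u_p=(u_p',u_p'A,u_p'B)\quad(1\le p\le a),\qquad
v_p=(v_p',v_p'A)\quad(1\le p\le b).
\]
Let $U_1$ be the span of the $u_p'$, and let $U_2$ be the span of $U_1$ and the
$v_p'$. The displayed conditions are unchanged when we add to $(A,B)$ a pair
$(A_0,B_0)$ with $U_2A_0=0$ and $U_1B_0=0$. For every such pair we therefore have
\begin{equation}
\label{eq:shift}
f(X_\tau)=\chi(A_0,B_0)\,f(X_\tau).
\end{equation}

Suppose that $a<i$ or $a+b<i+j$. Since $\dim U_1\le a$, $\dim U_2\le a+b$ and
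$U_1\subset U_2$, at least one of the following cases occurs.
\begin{itemize}
\item $e_s\notin U_1$ for some $1\le s\le i$. Choose a column vector $c$ with
$U_1c=0$ and $e_sc=\lambda$. Let $B_0$ have $c$ as its $s$-th column and zeros
elsewhere, and let $A_0=0$.
\item $e_{i+t}\notin U_2$ for some $1\le t\le j$. Choose a column vector $c$ with
$U_2c=0$ and $e_{i+t}c=\lambda$. Let $A_0$ have $c$ as its $t$-th column and zeros
elsewhere, and let $B_0=0$.
\end{itemize}
In either case $\chi(A_0,B_0)=\psi(\lambda)\neq1$, so $f(X_\tau)=0$ by
\eqref{eq:shift}. This proves \ref{T1}.

Finally, take
\[
\tau=\bigl((e_1,0,0),\ldots,(e_i,0,0);\,(e_{i+1},0),\ldots,(e_{i+j},0)\bigr).
\]
Then $V(A,B)\in X_\tau$ exactly when the first $i+j$ rows of $A$ and the first $i$
rows of $B$ vanish. All these pairs, among them $(0,0)$, satisfy $\chi(A,B)=1$.
Hence $f(X_\tau)>0$, which proves \ref{T2}.
\end{proof}

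\section{Further remarks}
\label{sec:remarks}

\begin{Rem}
Both theorems hold for every monomial order with $\epsilon_2<\epsilon_1$, for
instance the lexicographic order. The particular order was used only in Step~1,
where we needed that $a\ge i$ and $a+b\ge i+j$ imply $(a,b)\ge(i,j)$. For any
such monomial order this follows by cancellation from
\[
(a,b)+(a-i)\epsilon_2=(i,j)+(a-i)\epsilon_1+(a+b-i-j)\epsilon_2
\ge(i,j)+(a-i)\epsilon_2 .
\]
\end{Rem}

\begin{Rem}
\label{rem:boundary}
If $k=n$, $r=2$, $m=n$ or $l=0$, then the labels of the relations lie on one
coordinate axis; for $r=2$ one keeps only the points of $\cD$ with $i=0$. The
test functions above still exist for these labels, and Steps~1 and~2 do not use
$\epsilon_1,\epsilon_2\in\cD$. Step~3, applied to the Hadamard powers of the one
matrix $Y_s$ belonging to that axis, then gives the usual $Q$-polynomial property
of the Hamming, Johnson, bilinear forms and Grassmann schemes, respectively.
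\end{Rem}

\begin{Rem}
The calculations in \cite{BKZZ2,BCVZZ,biQ} also produce closed formulas for the
Krein numbers of the two generators, and in \cite{BKZZ2} these are applied to
$A_2$-Leonard pairs. Theorems~\ref{thm:main1} and~\ref{thm:main2} do not require
these formulas, and the present argument does not recover them.
\end{Rem}

\end{document}
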